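\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\pmin}{p_{\min}}

\title{Repulsive Mixture Models Recover the Number of Clusters\\ under Misspecification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the kernel of a Bayesian mixture is wrong, the posterior splits true clusters into more and more components. Repulsive priors are meant to prevent this, but the evidence that they do is empirical. We prove that a suitable repulsive mixture recovers the number of clusters when their shapes are unknown. The model combines a heavy-tailed kernel with a prior that forbids the covariance ellipsoids of different components to overlap. The true clusters must be well separated, and each must lie below a fixed envelope in its own affine coordinates. They are otherwise arbitrary. One prior, independent of the sample size, works for every number of clusters and for all scales and orientations. The guarantee is non-asymptotic, controls the allocation error, and covers clusters containing only of order $\log n$ observations. For log-concave clusters with smallest weight $\pmin$, separation of order $\log(1/\pmin)$ suffices, and no method can succeed with separation of smaller order. We also show why the construction is needed. Determinantal repulsion fails, as does any overlap penalty that is $o(n)$ on the log scale, and Gaussian kernels fail however strong the repulsion.
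\end{abstract}

\noindent\textbf{Keywords}: Bayesian clustering; Hard-core point processes; Log-concave densities; Misspecification; Number of clusters; Posterior consistency

\section{Introduction}

In model-based clustering, the components of a mixture are read as subpopulations. The kernel, however, is at best an approximation to the distribution within a subpopulation, and the posterior makes up for the error by adding components. Cai et al.\ (2021) proved that, under arbitrarily small misspecification, the posterior number of components of a finite mixture can diverge with the sample size.

Repulsive priors (Petralia et al., 2012; Xu et al., 2016; Beraha et al., 2022, 2025; Cremaschi et al., 2025) are a popular remedy. Song et al.\ (2025) place a projection determinantal point process (DPP) on the component locations. They fit Gaussian components to a mixture of three Student $t$ distributions and obtain three clusters, where competing models obtain more. Their guarantees on the mixing measure assume that the data come from a finite Gaussian mixture. Other theory for repulsive priors concerns density estimation, shrinkage of the number of components, or correctly specified kernels (Petralia et al., 2012; F\'uquene et al., 2019; Xie and Xu, 2020). This leaves open the question that motivates these priors: can repulsion make the posterior find the right clusters when the kernel is wrong?

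In this paper we show that it can, and we identify the kind of repulsion required. Our main result, Theorem~\ref{thm:main}, concerns a mixture with a heavy-tailed kernel whose components have disjoint covariance ellipsoids a priori. Its posterior concentrates on the true number of clusters, over a nonparametric class of well-separated clusters that may be skewed, non-convex or discontinuous. No post-processing is involved. For log-concave clusters, Theorem~\ref{thm:lc} attains the smallest possible order of separation. To our knowledge, this is the first proof that a repulsive prior yields consistency for the number of clusters under nonparametric misspecification.

Two negative results explain the construction. Theorem~\ref{thm:soft} adapts the argument of Cai et al.\ (2021) to show that soft repulsion does not stop the splitting of clusters, even if its strength grows at any rate $o(n)$. Strength of order $n$ suffices by Theorem~\ref{thm:main}, so this is the exact order of the threshold. Theorem~\ref{thm:gauss} shows that no amount of repulsion rescues the Gaussian kernel.

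The closest earlier results leave the standard posterior or fix the number of clusters. The coarsened posterior of Miller and Dunson (2019) is robust, but at a fixed level of coarsening it does not concentrate. Li and Huggins (2024) select among fitted mixtures using a tolerance for the misfit of each component. Guha et al.\ (2021) describe contraction to the Kullback--Leibler projection, whose atoms need not correspond to clusters. Aragam et al.\ (2020) and Coretto and Hennig (2023) recover separated nonparametric components when their number is given. Density-based methods (Chaudhuri and Dasgupta, 2010) dispense with the mixture model, and Murua and Quintana (2026) model each cluster by a further mixture. The ingredients of our model are known separately: Strauss and hard-core priors (Beraha et al., 2022; Sun et al., 2022), repulsion that depends on covariances (Petralia et al., 2012; F\'uquene et al., 2019), and Student $t$ kernels (Peel and McLachlan, 2000). The proofs use the testing method of Schwartz (1965) and Barron (1988) and the directional derivative of Lindsay (1983).

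Section~\ref{sec:model} defines the model and the class of clusters. Section~\ref{sec:neg} gives the negative results, Section~\ref{sec:pos} the consistency theorems, and Section~\ref{sec:disc} a discussion. All proofs are in the Supplementary material.

\section{Mixture models with repulsive ellipsoids}\label{sec:model}

\subsection{The model and the prior}

For $\theta=(\mu,\Sigma)$, with $\mu\in\R^d$ and $\Sigma$ positive definite, put
\[
|y|_\theta=|\Sigma^{-1/2}(y-\mu)|,\qquad E_\theta(t)=\{y:|y|_\theta<t\},\qquad f_\theta(y)=\det(\Sigma)^{-1/2}q(|y|_\theta).
\]
The profile $q:[0,\infty)\to(0,\infty)$ is continuous and nonincreasing, with $\int q(|x|)\dd x=1$. Its tail mass is $T(t)=\int_{|x|\ge t}q(|x|)\dd x$. Given $P=\sum_{j=1}^m w_j\delta_{\theta_j}$, the allocations $c_1,\dots,c_n$ are i.i.d.\ with $\Pr(c_i=j)=w_j$, and $Y_i$ has density $f_{\theta_{c_i}}$. We write $f_P=\sum_jw_jf_{\theta_j}$, and $K_n$ for the number of occupied components.

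Let $N_r(\boldsymbol\theta)$ count the pairs $j<l$ for which $E_{\theta_j}(r)$ and $E_{\theta_l}(r)$ intersect. The prior is proportional to
\begin{equation}\label{eq:prior}
\Pi(m,\dd\boldsymbol w,\dd\boldsymbol\theta)=\pi(m)\,\mathrm{Dir}_m(\dd\boldsymbol w;a)\,D(\boldsymbol\theta)\,e^{-\beta N_r(\boldsymbol\theta)}\prod_{j=1}^mH(\dd\theta_j).
\end{equation}
Here $\pi$ is a distribution on $\{1,2,\dots\}$ with finite moments of all orders, $a>0$ is the parameter of a symmetric Dirichlet distribution, and $H$ is a probability measure with a positive continuous density. The optional factor $D\le1$ is symmetric and continuous, is positive when the locations are distinct, and does not increase when an atom is added. Examples are $D\equiv1$ and the determinant of a continuous, strictly positive definite correlation function at the locations, as in DPP priors. We leave \eqref{eq:prior} unnormalized, so its total mass is at most one.

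The strength of repulsion is $\beta\in[0,\infty]$. We call $P$ \emph{admissible} if $N_r(\boldsymbol\theta)=0$. The value $\beta=\infty$ gives the \emph{hard-core} prior, which is supported on admissible mixtures. Admissibility is affine invariant, so $r$ does not fix a unit of length.

\subsection{Clusters of unknown shape}

Fix a bounded nonincreasing function $\gamma:[0,\infty)\to[0,\infty)$, the \emph{envelope}.

\begin{definition}
A density $g$ is a \emph{$\gamma$-cluster} with frame $\xi=(b,A)$ if $g(y)\le\det(A)^{-1/2}\gamma(|y|_\xi)$ for all $y$. A mixture $f_0=\sum_{h=1}^{k_0}p_hg_h$ of $\gamma$-clusters with frames $\xi_h=(b_h,A_h)$ is \emph{$\Delta$-separated} if the ellipsoids $E_{\xi_h}(\Delta)$ are pairwise disjoint. We put $\pmin=\min_hp_h>0$.
\end{definition}

The envelope limits the tails of a cluster and the height of its peak relative to its spread. Nothing else is assumed about its shape. For each $d$, all log-concave densities are $\gamma$-clusters for a single exponential envelope, with the mean and covariance as frame (Kim and Samworth, 2016, Theorem 2(a)). Polynomial envelopes include Student $t$ clusters.

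The data $\boldsymbol Y=(Y_1,\dots,Y_n)$ are i.i.d.\ from $f_0$, and $\E_0$ denotes expectation under this law. When $f_0$ is a mixture of clusters, $z_i$ is the unobserved cluster of $Y_i$. The allocation error $\mathrm{err}(\boldsymbol c)$ is the fraction of indices with $c_i\ne z_i$, minimized over one-to-one relabellings of the components.

\section{Limits of soft repulsion and of Gaussian kernels}\label{sec:neg}

Splitting a misspecified cluster raises the log-likelihood by an amount of order $n$. A smaller penalty is eventually overcome.

\begin{theorem}\label{thm:soft}
Let $f_0$ be a bounded density that is not a finite mixture of the kernels $f_\theta$, and suppose that $\E_0|\log q(s|Y_1|+s)|<\infty$ for all $s\ge1$. For every $k$ there is $\varepsilon>0$ such that, in each of the following cases,
\[
\Pi\big(\text{the $k$ largest clusters contain at least $(1-\varepsilon)n$ observations}\mid\boldsymbol Y\big)\to0
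\]
in probability.
\begin{itemize}
\item[(i)] The prior is \eqref{eq:prior}, with $\pi(m)>0$ for all $m$ and $\beta=\beta_n=o(n)$.
\item[(ii)] The model is the Gaussian projection DPP mixture of Song et al.\ (2025), on a fixed rectangle $\Theta$ and with a sufficiently large fixed $m$. The density $f_0$ is a finite mixture of Student $t$ densities with more than two degrees of freedom and centres in $\Theta$.
\item[(iii)] The prior is as in (i), with $e^{-\beta N_r}$ replaced by the indicator that all Euclidean distances between locations exceed $r$. The data come from $t^{-d}f_0(\cdot/t)$, for a sufficiently large fixed $t$.
\end{itemize}
\end{theorem}

By (ii), the robustness of DPP mixtures seen in simulations does not extend to large $n$ and large $m$. By (iii), a hard core must take the scales of the components into account. Even then, Gaussian components are added to fit the tails of a cluster.

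\begin{theorem}\label{thm:gauss}
Let the kernel be Gaussian, and let the prior be \eqref{eq:prior} with $\pi(2)>0$, any $r>0$ and any sequence $\beta_n\in[0,\infty]$. Suppose that the density $f_0$ has finite second moments and that
\[
\limsup_{|\mu|\to\infty}|\mu|^{-2}\log\int_{|y-\mu|\le1}f_0(y)\,\dd y=0 .
\]
Then $\Pi(K_n=1\mid\boldsymbol Y)\to0$ almost surely.
\end{theorem}

Thus a single Laplace or gamma cluster, or a Student $t$ cluster with finite variance, is not recognized as one cluster.

\section{Consistency under misspecification}\label{sec:pos}

We now take a kernel whose tails are heavier than the envelope:
\begin{equation}\label{eq:K}
\log q\text{ is Lipschitz},\qquad \lim_{t\to\infty}\gamma(t)/q(st)=0\quad\text{for every }s\ge1 .
\end{equation}
For example, a Student $t$ kernel with $\nu$ degrees of freedom satisfies \eqref{eq:K} for $\gamma(t)\propto(1+t)^{-d-\nu_0}$ whenever $\nu_0>\nu$.

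Let us introduce some notation, which depends on a constant $s\ge2$. A component $\theta=(\mu,\Sigma)$ \emph{matches} cluster $h$ if it belongs to
\[
\mathcal R_h=\{\theta:\ s^{-2}A_h\preceq\Sigma\preceq s^2A_h,\ |\mu|_{\xi_h}\le s\}.
\]
The interaction between clusters at separation $\Delta$ is measured by
\[
\eta(\Delta)=\chi(\Delta)+T\Big(\frac\Delta{2s}\Big),\qquad\text{where}\quad \chi(t)=\sup_{u\ge t}\frac{s^d\gamma(u)}{q(su+s^2)} .
\]
Under \eqref{eq:K}, $\chi$ is bounded and $\eta(\Delta)\to0$ as $\Delta\to\infty$. Finally, let $\mathcal N(\theta)$ be the set of $(\mu',\Sigma')$ with $\Sigma\preceq\Sigma'\preceq(1+1/n)\Sigma$ and $|\mu'|_\theta\le1/n$. The prior cost $\Lambda_n$ of the true clusters is defined by
\begin{equation}\label{eq:Lambda}
e^{-\Lambda_n}=\inf_{\theta^*_h\in\mathcal R_h,\,h\le k_0}\Pi\Big(m=k_0,\ \theta_h\in\mathcal N(\theta_h^*)\text{ and }w_h\ge\big(1-\tfrac1{2n}\big)p_h\text{ for all }h\Big).
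\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:K}. There are positive constants $s,r_0,\beta_0,c,C$, depending only on $d$, $q$ and $\gamma$, with the following property. Let $n\ge2$, and let the prior be \eqref{eq:prior} with $r\ge r_0$ and $\beta\in[\beta_0n,\infty]$. Let $m_n\ge1$ be an integer with $\sum_{m>m_n}\pi(m)\le e^{-\beta_0n}$. Let $f_0$ be any $\Delta$-separated mixture of $k_0$ $\gamma$-clusters such that
\begin{gather}
\Delta\ge4sr,\qquad k_0^2\,\eta(\Delta)\le c\,\pmin,\label{eq:sep}\\
n\pmin\ge C(\Lambda_n+m_n\log n).\label{eq:size}
\end{gather}
Then
\[
\E_0\,\Pi(m=K_n=k_0\mid\boldsymbol Y)\ge1-\delta_n,\qquad
\E_0\,\E[\mathrm{err}(\boldsymbol c)\mid\boldsymbol Y]\le Ck_0^2\eta(\Delta)+\delta_n ,
\]
where $\delta_n=Bn^{-a}+Ce^{-cn\pmin}$ and $B<\infty$ depends only on $\pi$, $a$ and $k_0$.
\end{theorem}

The radius $r_0$ does not depend on the number, weights, scales or shapes of the clusters. The parameter space is not compact, and the likelihood may be unbounded. For a fixed $f_0$, condition \eqref{eq:size} holds eventually under a tail condition on $\pi$.

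\begin{corollary}\label{cor}
Assume \eqref{eq:K}, and take $\beta=\infty$ and $r\ge r_0$. Suppose that $\pi(m)>0$ for all $m$ and that $-\log\pi(m)/(m\log m)\to\infty$. For every $\Delta$-separated mixture of $\gamma$-clusters satisfying \eqref{eq:sep},
\[
\Pi(m=K_n=k_0\mid\boldsymbol Y)=1-O_P(n^{-a}).
\]
\end{corollary}

The mechanism is geometric. If no component matches a cluster, the hard core confines the mass of the smaller components to a sparse set, which misses most of that cluster. If a component does match it, all other components are pushed into its tails. There the matching component already has more density than the cluster, so any weight given to a further component lowers the likelihood.

Some separation is needed for $k_0$ to be well defined. For log-concave clusters we obtain the correct order.

\begin{theorem}\label{thm:lc}
Consider mixtures of log-concave densities on $\R^d$, each with its mean and covariance as frame.
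\begin{itemize}
\item[(i)] There are a kernel, a radius $r$ and a constant $C'$, depending only on $d$, for which Theorem~\ref{thm:main} and Corollary~\ref{cor} hold with \eqref{eq:sep} replaced by
\[
\Delta\ge C'\log(e/\pmin).
\]
Moreover, $\eta(\Delta)\le C'e^{-\Delta/C'}$.
\item[(ii)] For each $p\le1/2$ there is a log-concave density that is also a $\Delta$-separated mixture of two log-concave densities, with $\pmin=p$ and $\Delta=\frac12\log(1/p)$. Hence no procedure is consistent for $k_0$ at this separation.
\end{itemize}
\end{theorem}

Since Theorem~\ref{thm:main} is non-asymptotic, it also covers rare clusters. Suppose that $\pi$ has finite support, with $\pi(k_0)>0$, that $D\equiv1$, and that the density of $H$ is at least a negative power of $n$ near the sets $\mathcal R_h$. If the $A_h$ are fixed, then $\Lambda_n+m_n\log n=O(\log n)$. Log-concave clusters with $C''\log n$ expected observations are then recovered at separation $C''\log n$, for a large enough constant $C''$.

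\section{Discussion}\label{sec:disc}

Repulsion can make the posterior number of clusters robust to the choice of kernel. For this to happen in the family \eqref{eq:prior}, the prior must penalize overlap exponentially in $n$, or forbid it. The kernel must also cover the tails of the clusters. Both requirements are simple to impose, and the unnormalized prior density is explicit.

Our constants are large and deteriorate quickly with $d$. In particular, Theorem~\ref{thm:main} does not cover the moderately separated simulation design of Song et al.\ (2025). Finding practical values of $r$ and the correct dependence on the dimension remain open problems. We also make no claim about the mixing of samplers under a hard core.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Aragam, B., C. Dan, E. P. Xing, and P. Ravikumar (2020). Identifiability of nonparametric mixture models and Bayes optimal clustering. \emph{Ann. Statist.} 48, 2277--2302.

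Barron, A. R. (1988). The exponential convergence of posterior probabilities with implications for Bayes estimators of density functions. Technical report, University of Illinois.

Beraha, M., R. Argiento, F. Camerlenghi, and A. Guglielmi (2025). Bayesian mixture models with repulsive and attractive atoms. \emph{J. R. Stat. Soc. Ser. B}.

Beraha, M., R. Argiento, J. M{\o}ller, and A. Guglielmi (2022). MCMC computations for Bayesian mixture models using repulsive point processes. \emph{J. Comput. Graph. Statist.} 31(2).

Cai, D., T. Campbell, and T. Broderick (2021). Finite mixture models do not reliably learn the number of components. \emph{Proc. ICML}.

Chaudhuri, K. and S. Dasgupta (2010). Rates of convergence for the cluster tree. \emph{Adv. Neural Inf. Process. Syst.} 23.

Coretto, P. and C. Hennig (2023). Nonparametric consistency for maximum likelihood estimation and clustering based on mixtures of elliptically-symmetric distributions. arXiv:2311.06108.

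Cremaschi, A., T. M. Wertz, and M. De Iorio (2025). Repulsion, chaos, and equilibrium in mixture models. \emph{J. R. Stat. Soc. Ser. B} 87, 389--432.

Devroye, L., L. Gy\"orfi, and G. Lugosi (1996). \emph{A Probabilistic Theory of Pattern Recognition}. Springer.

F\'uquene, J., M. Steel, and D. Rossell (2019). On choosing mixture components via non-local priors. \emph{J. R. Stat. Soc. Ser. B} 81, 809--837.

Guha, A., N. Ho, and X. Nguyen (2021). On posterior contraction of parameters and interpretability in Bayesian mixture modeling. \emph{Bernoulli} 27, 2159--2188.

Kim, A. K. H. and R. J. Samworth (2016). Global rates of convergence in log-concave density estimation. \emph{Ann. Statist.} 44, 2756--2779.

Li, J. and J. H. Huggins (2024). Structurally aware robust model selection for mixtures. arXiv:2403.00687.

Lindsay, B. G. (1983). The geometry of mixture likelihoods: a general theory. \emph{Ann. Statist.} 11, 86--94.

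Miller, J. W. and D. B. Dunson (2019). Robust Bayesian inference via coarsening. \emph{J. Amer. Statist. Assoc.} 114, 1113--1125.

Murua, A. and F. A. Quintana (2026). A flexible approach to high-dimensional clustering and classification using mixtures of finite mutually repulsive mixtures. arXiv:2610.37607.

Peel, D. and G. J. McLachlan (2000). Robust mixture modelling using the $t$ distribution. \emph{Stat. Comput.} 10, 339--348.

Petralia, F., V. Rao, and D. Dunson (2012). Repulsive mixtures. \emph{Adv. Neural Inf. Process. Syst.} 25.

Schwartz, L. (1965). On Bayes procedures. \emph{Z. Wahrsch. Verw. Gebiete} 4, 10--26.

Song, Z., F. Camerlenghi, W. Shen, M. Guindani, and M. Beraha (2025). Repulsive mixture model with projection determinantal point process. arXiv:2510.08838.

Sun, H., B. Zhang, and V. Rao (2022). Bayesian repulsive mixture modeling with Mat\'ern point processes. arXiv:2210.04140.

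Xie, F. and Y. Xu (2020). Bayesian repulsive Gaussian mixture model. \emph{J. Amer. Statist. Assoc.} 115, 187--203.

Xu, Y., P. M\"uller, and D. Telesca (2016). Bayesian inference for latent biologic structure with determinantal point processes (DPP). \emph{Biometrics} 72, 955--964.
\par}

\newpage
\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\begin{center}\Large\bf Supplementary material\end{center}

Section~\ref{app:geo} contains the geometric estimates. Section~\ref{app:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor}, Section~\ref{app:lc} proves Theorem~\ref{thm:lc}, and Section~\ref{app:neg} proves Theorems~\ref{thm:soft} and~\ref{thm:gauss}. Throughout,
\[
L(P)=\prod_if_P(Y_i),\qquad L_0=\prod_if_0(Y_i),\qquad Z=\int L\,\dd\Pi .
\]
For a nonnegative function $\varphi$ and a set $S$, we write $\varphi(S)=\int_S\varphi$.

\section{Geometric preliminaries}\label{app:geo}

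\subsection{Disjoint ellipsoids have sparse centres}

\begin{lemma}\label{lem:porous}
Let $\varphi(y)\ge0$ be an integrable, nonincreasing function of $|y|_\xi$, where $\xi=(b,A)$. Let $0<t_1\le t_2/2$, and suppose that the ellipsoids $E_{\theta_j}(t_2)$ are pairwise disjoint. Then
\[
\sum_{j:\ b\notin E_{\theta_j}(t_2)}\varphi\big(E_{\theta_j}(t_1)\big)\le2^{d+2}\,\frac{t_1}{t_2}\int\varphi .
\]
At most one index is omitted from the sum.
\end{lemma}

\begin{proof}
Fix $j$ in the sum. Choose affine coordinates in which $E_{\theta_j}(t)$ is the ball of radius $t$ about the origin, so that $|b|\ge t_2$. For $l=0,\dots,\lfloor t_2/(4t_1)\rfloor$, put $\lambda_l=1-2t_1l/|b|\in[1/2,1]$.

The map $y\mapsto b+\lambda_l(y-b)$ sends $E_{\theta_j}(t_1)$ to an open ball of radius at most $t_1$ centred at $2t_1l\,b/|b|$. These balls are disjoint and lie in $E_{\theta_j}(t_2)$. The map does not decrease $\varphi$, and its Jacobian is at least $2^{-d}$. So each ball has $\varphi$-mass at least $2^{-d}\varphi(E_{\theta_j}(t_1))$. There are at least $t_2/(4t_1)$ balls, whence
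\[
\varphi(E_{\theta_j}(t_1))\le2^{d+2}(t_1/t_2)\,\varphi(E_{\theta_j}(t_2)).
\]
Sum over $j$.
\end{proof}

\subsection{Choice of the constants}\label{app:const}

Put
\[
\varepsilon_0=\tfrac1{100},\qquad\chi_1(t)=\sup_{u\ge t}\frac{\gamma(u)}{q(u)},\qquad X=\chi_1(0)+1,\qquad\Gamma=\int\gamma(|x|)\dd x<\infty .
\]
Let $\omega_q(u)$ and $\omega_\gamma(u)$ be the suprema of the integrals of $q(|x|)$ and $\gamma(|x|)$ over slabs of half-width $u$. By rotation invariance and integrability, both tend to zero as $u\to0$. We choose the constants in the following order.
\begin{enumerate}
\item Choose $\tau\in(0,1)$ and $\rho,R,s_1\ge1$ so that $X\tau$, $XT(\rho)$, $\chi_1(R)$ and $X\omega_q(R/s_1)$ are all at most $\varepsilon_0$.
\item Choose $\delta>0$ so that $\tau^{-3\delta}\le2$.
\item Choose $s\ge\max(2,s_1)$ so that $\omega_\gamma(\rho/s)+\int_{|x|\ge s-\rho s_1}\gamma(|x|)\dd x\le\delta$.
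\item Choose $r_0\ge2\max(s^2,\rho,R)$ so that $2^{d+2}\Gamma\rho/r_0\le\delta$, and so that $2^{d+2}XR/r_0$, $\chi(r_0/(2s))$ and $\chi(0)T(r_0)$ are all at most $\varepsilon_0$.
\end{enumerate}
Set $\beta_0=\log X+2$. The limit in \eqref{eq:K} is used only to ensure that $\chi_1$, and $\chi$ for this one value of $s$, are bounded and tend to zero. Note that $\chi_1\le\chi$.

\subsection{Components that match a cluster}

From now on $r\ge r_0$ and \eqref{eq:sep} holds. Abbreviate $|y|_h=|y|_{\xi_h}$ and $U_h(t)=E_{\xi_h}(t)$. For $\theta\in\mathcal R_h$ we have $|y|_\theta\le s|y|_h+s^2$ and $|y|_h\le s|y|_\theta+s$. Therefore
\begin{equation}\label{eq:incl}
U_h\big(r/(2s)\big)\subset E_\theta(r),\qquad E_\theta\big(\Delta/(2s)\big)\subset U_h(\Delta),
\end{equation}
and $\underline f_h\le f_\theta\le\overline f_h$, where
\[
\underline f_h(y)=\frac{q(s|y|_h+s^2)}{s^{d}\det(A_h)^{1/2}},\qquad
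\overline f_h(y)=\frac{s^d\,q\big((|y|_h-s)_+/s\big)}{\det(A_h)^{1/2}} .
\]
By \eqref{eq:incl}, a component matches at most one cluster, and in an admissible mixture each cluster is matched by at most one component. The envelope condition gives
\begin{equation}\label{eq:ratio}
g_h(y)/\underline f_h(y)\le\chi(|y|_h),\qquad g_h(y)/f_{\xi_h}(y)\le\chi_1(|y|_h).
\end{equation}
Each $y$ lies in at most one $U_h(\Delta)$. Hence, for any set $\mathcal H$ of clusters and any $t\ge0$,
\begin{equation}\label{eq:sum}
\sum_{h\in\mathcal H}\chi(|y|_h)\le\chi(t)+k_0\chi(\Delta)\qquad\text{if }y\notin\bigcup_{h\in\mathcal H}U_h(t),
\end{equation}
and the same holds with $\chi_1$ in place of $\chi$.

Since $(u-s)/s\ge u/(2s)$ for $u\ge2s$, the integral of $\overline f_h$ is bounded by a constant, and its integral outside $U_h(\Delta)$ is at most a constant times $T(\Delta/(2s))$. The sum $\sum_{h'\ne h}\chi(|y|_{h'})$ is at most $k_0\chi(\Delta)$ on $U_h(\Delta)$, and at most $\chi(0)+k_0\chi(\Delta)$ everywhere. Thus
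\begin{equation}\label{eq:leak}
\int\overline f_h(y)\sum_{h'\ne h}\chi(|y|_{h'})\,\dd y\le C_1k_0\eta(\Delta),
\end{equation}
with $C_1$ depending only on $d,q,\gamma$. We take $c$ in \eqref{eq:sep} so small that
\begin{equation}\label{eq:small}
k_0\chi(\Delta)\le\varepsilon_0,\qquad C_1k_0^2\eta(\Delta)\le\pmin/40 .
\end{equation}

Finally, suppose that $E_\theta(r)$ is disjoint from $U_h(r/(2s))$ for all $h\in\mathcal H$. Apply \eqref{eq:sum} with $t=r/(2s)$ inside $E_\theta(r)$ and with $t=0$ outside. This gives
\begin{equation}\label{eq:far}
\int f_\theta(y)\sum_{h\in\mathcal H}\chi(|y|_h)\,\dd y\le\chi\big(r/(2s)\big)+k_0\chi(\Delta)+\chi(0)T(r)\le3\varepsilon_0 .
\end{equation}

\subsection{Components that match no cluster}

Fix an admissible $P$. Call $\theta=(\mu,\Sigma)$ \emph{wide} for $h$ if $\Sigma\not\preceq s_1^2A_h$. Let $V_h$ be the union of the ellipsoids $E_{\theta_j}(\rho)$ over the components of $P$ that are not wide for $h$.

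\begin{lemma}\label{lem:miss}
If no component of $P$ matches $h$, then $g_h(V_h)\le2\delta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:porous} to $\varphi=\det(A_h)^{-1/2}\gamma(|\cdot|_h)\ge g_h$, with $t_1=\rho$ and $t_2=r$. All but at most one of the ellipsoids in $V_h$ have total $g_h$-mass at most $2^{d+2}\Gamma\rho/r\le\delta$.

The remaining component $\theta$ has $\Sigma\preceq s_1^2A_h\preceq s^2A_h$ but does not match $h$. So either $\Sigma\not\succeq s^{-2}A_h$ or $|\mu|_h>s$. In the first case, $E_\theta(\rho)$ lies in a slab of half-width $\rho/s$ in the coordinates $A_h^{-1/2}(y-b_h)$. In the second case, it is disjoint from $U_h(s-\rho s_1)$. In both cases its mass is at most $\delta$, by the choice of $s$.
\end{proof}

Define
\[
v_h(y)=\begin{cases}\chi(|y|_h)&\text{if some component of $P$ matches }h,\\[2pt]
2\chi_1(|y|_h)\big(\tau\one_{V_h}(y)+\one_{V_h^c}(y)\big)&\text{otherwise.}\end{cases}
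\]

\begin{lemma}\label{lem:budget}
Let $\theta$ be a component of $P$.
\begin{itemize}
\item[(i)] If $\theta$ matches $h'$, then $\int f_\theta\sum_{h\ne h'}v_h\le\pmin/20$.
\item[(ii)] If $\theta$ matches no cluster, then $\int f_\theta\sum_hv_h\le1/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $v_h\le2\chi(|\cdot|_h)$, part (i) follows from \eqref{eq:leak} and \eqref{eq:small}. For part (ii) we divide the clusters into three groups. We use that $\sum_h\chi_1(|y|_h)\le X$ for all $y$, by \eqref{eq:sum}.

\emph{Matched clusters.} By admissibility and \eqref{eq:incl}, $E_\theta(r)$ is disjoint from $U_h(r/(2s))$ for every matched $h$. By \eqref{eq:far}, these clusters contribute at most $3\varepsilon_0$.

\emph{Unmatched clusters for which $\theta$ is not wide.} Here $E_\theta(\rho)\subset V_h$. The contribution is at most $2X(\tau+T(\rho))\le4\varepsilon_0$.

\emph{Unmatched clusters for which $\theta$ is wide.} Let $U$ be the union of the sets $U_h(R)$ over this group. Apply Lemma~\ref{lem:porous} with the roles reversed: $\varphi=f_\theta$, the ellipsoids are the $U_h$, $t_1=R$ and $t_2=\Delta\ge r_0$. All but at most one of the sets $U_h(R)$ have total $f_\theta$-mass at most $2^{d+2}R/\Delta$. Because $\theta$ is wide, the remaining one lies in a slab of half-width $R/s_1$ in the coordinates $\Sigma^{-1/2}(y-\mu)$. Hence
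\[
f_\theta(U)\le2^{d+2}R/\Delta+\omega_q(R/s_1)\le2\varepsilon_0/X .
\]
Using \eqref{eq:sum} with $t=R$ outside $U$, this group contributes at most $2(\chi_1(R)+\varepsilon_0)+2Xf_\theta(U)\le8\varepsilon_0$.

The total is at most $15\varepsilon_0<1/4$.
\end{proof}

\section{Proofs of the consistency results}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

Expectations under $\E_0$ include the labels $z_i$. Let $n_h=\#\{i:z_i=h\}$. Constants $c_2,C_2,\dots$ depend only on $d,q,\gamma$. The constant $C$ in \eqref{eq:size} is taken sufficiently large; in particular $\Lambda_n\le n\pmin/8$.

\paragraph{Step 1: lower bounds on the marginal likelihood.}
Let $\theta^*\in\mathcal R_h$ and $\theta\in\mathcal N(\theta^*)$. Then $|y|_\theta\le|y|_{\theta^*}+1/n$. Since $q$ is nonincreasing and $\log q$ is Lipschitz, $f_\theta\ge e^{-C_2/n}f_{\theta^*}$ everywhere. So every $P$ in the event in \eqref{eq:Lambda} satisfies
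\[
f_P\ge e^{-C_3/n}\sum_hp_hf_{\theta_h^*}.
\]
We use this twice. First take $\theta_h^*=\xi_h$, and note that $f_0\le X\sum_hp_hf_{\xi_h}$ by \eqref{eq:ratio}. Next take $\theta^*_h$ to be a maximizer in $L_h^*=\max_{\theta\in\mathcal R_h}\prod_{i:z_i=h}f_\theta(Y_i)$, and keep only the term $h=z_i$ in $f_P(Y_i)$. We obtain
\begin{equation}\label{eq:Z}
Z\ge e^{-C_3-\Lambda_n}X^{-n}L_0,\qquad Z\ge e^{-C_3-\Lambda_n}\prod_hL^*_h\,\prod_ip_{z_i}.
\end{equation}

\paragraph{Step 2: overlapping or very numerous components.}
The set of $P$ that are not admissible, or have $m>m_n$, has prior mass at most $2e^{-\beta_0n}$. Since $\E_0[L(P)/L_0]\le1$, the first bound in \eqref{eq:Z} shows that its expected posterior probability is at most
\[
2e^{C_3+\Lambda_n}X^ne^{-\beta_0n}\le2e^{C_3-n}.
\]

\paragraph{Step 3: every cluster is matched.}
For admissible $P$, let $w_{(h)}$ be the weight of the component matching $h$, with $w_{(h)}=0$ if there is none. Let $W=1-\sum_hw_{(h)}$ be the weight of the other components. Call an admissible $P$ \emph{good} if $w_{(h)}\ge p_h/4$ for all $h$. This step bounds the posterior probability of the admissible $P$ with $m\le m_n$ that are not good.

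Let $\mathcal T$ be the event that, for every $h$, we have $n_h\ge0.9\,np_h$ and
\[
\#\{i:z_i=h,\ Y_i\in V\}\le n_h\big(g_h(V)+\delta\big)
\]
for every union $V$ of at most $m_n$ ellipsoids. Ellipsoids form a Vapnik--Chervonenkis class, so these unions pick out at most $(n+1)^{C_4m_n}$ subsets of any $n$ points. The Vapnik--Chervonenkis inequality (Devroye et al., 1996, Theorem 12.5) states that, for $N$ i.i.d.\ points and a class picking out at most $S$ subsets of any $N$ points, the uniform deviation of the empirical measure exceeds $\delta$ with probability at most $8Se^{-N\delta^2/32}$. Apply it given the labels, and use Chernoff's bound for $n_h$. Then
\[
\Pr(\mathcal T^c)\le k_0e^{-n\pmin/200}+8k_0(n+1)^{C_4m_n}e^{-0.9n\pmin\delta^2/32}\le C_5e^{-c_5n\pmin},
\]
by \eqref{eq:size} and $k_0\le1/\pmin\le n$.

Fix an admissible $P$ with $m\le m_n$. Define
\[
\zeta_h=\begin{cases}w_{(h)}+\sum_{j:\,\theta_j\notin\mathcal R_h}w_jf_{\theta_j}/\underline f_h&\text{if $h$ is matched},\\[2pt]
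2\big(\tau\one_{V_h}+\one_{V_h^c}\big)f_P/f_{\xi_h}&\text{otherwise.}\end{cases}
\]
We claim that on $\mathcal T$, for every $h$,
\begin{equation}\label{eq:Lh}
\prod_{i:z_i=h}f_P(Y_i)\le L_h^*\prod_{i:z_i=h}\zeta_h(Y_i).
\end{equation}
If $\theta$ matches $h$, this follows from $f_P\le f_\theta\zeta_h$. If $h$ is unmatched, Lemma~\ref{lem:miss} shows that at most $3\delta n_h$ of these $Y_i$ lie in $V_h$. Then \eqref{eq:Lh} follows from $\tau^{-3\delta}\le2$ and $\xi_h\in\mathcal R_h$.

By \eqref{eq:ratio}, $\int g_h\zeta_h\le w_{(h)}+e_h$, where $e_h=\sum_{j:\,\theta_j\notin\mathcal R_h}w_j\int f_{\theta_j}v_h$. Lemma~\ref{lem:budget} gives
\begin{equation}\label{eq:e}
\sum_he_h\le W/4+\pmin/20 .
\end{equation}

Now suppose that $P$ is not good, and let $h_0$ be the first index with $w_{(h_0)}<p_{h_0}/4$. By \eqref{eq:Lh} and the second bound in \eqref{eq:Z},
\[
\one_{\mathcal T}\frac{L(P)}Z\le e^{C_3+\Lambda_n}\,2^{-0.9np_{h_0}}\prod_{i=1}^n\frac{2^{\one\{z_i=h_0\}}\zeta_{z_i}(Y_i)}{p_{z_i}} .
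\]
The $n$ factors are i.i.d. By \eqref{eq:e}, their mean is
\[
\sum_h2^{\one\{h=h_0\}}\int g_h\zeta_h\le(1-W)+\frac{p_{h_0}}4+2\Big(\frac W4+\frac{\pmin}{20}\Big)\le1+0.35\,p_{h_0}.
\]
Since $0.9\log2-0.35>1/4$, we get
\[
\E_0[\one_{\mathcal T}L(P)/Z]\le e^{C_3+\Lambda_n-n\pmin/4}\le e^{C_3-n\pmin/8}.
\]
Integrate over $P$ and add $\Pr(\mathcal T^c)$. Together with Step 2, this yields
\begin{equation}\label{eq:good}
\E_0\,\Pi(P\text{ is not good}\mid\boldsymbol Y)\le C_6e^{-c_6n\pmin}.
\end{equation}

\paragraph{Step 4: there is no further component.}
Let $P$ be good with $m>k_0$. Write $P=(1-W)P^-+WQ$, where $P^-$ consists of the $k_0$ matching components. Put $\underline f=\sum_hp_h\underline f_h$. Then $f_{P^-}\ge\underline f/4$, so
\begin{equation}\label{eq:split}
L(P)\le L(P^-)\prod_i\Big(1-W+4W\frac{f_Q(Y_i)}{\underline f(Y_i)}\Big).
\end{equation}
By admissibility and \eqref{eq:incl}, every atom of $Q$ belongs to
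\[
\mathcal O=\{\theta:E_\theta(r)\cap U_h(r/(2s))=\emptyset\text{ for all }h\}.
\]
Neither $\mathcal O$ nor the last product in \eqref{eq:split} depends on $P^-$. By \eqref{eq:ratio}, $f_0/\underline f\le\sum_h\chi(|\cdot|_h)$. So \eqref{eq:far} gives $4\int f_0f_Q/\underline f\le12\varepsilon_0<1/2$ for every $Q$ supported on $\mathcal O$. For such $Q$, that product has $\E_0$-expectation at most $e^{-nW/2}$.

There are $\binom m{k_0}$ choices for the labels of the matching components. For each choice, the Dirichlet distribution makes $W$, the weights of $P^-$ and the weights of $Q$ independent. Their laws are $\mathrm{Beta}((m-k_0)a,k_0a)$, $\mathrm{Dir}_{k_0}(a)$ and $\mathrm{Dir}_{m-k_0}(a)$. Deleting the atoms of $Q$ does not decrease $De^{-\beta N_r}$. Integrating \eqref{eq:split} therefore gives
\[
\int_{\{P\text{ good with $m$ components}\}}L\,\dd\Pi\le\binom m{k_0}\frac{\pi(m)}{\pi(k_0)}\,M_m\int_{\{k_0\text{ components}\}}L\,\dd\Pi .
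\]
Here $M_m$ is the average of the last product in \eqref{eq:split}, multiplied by $\one\{Q(\mathcal O)=1\}$, when $W$ and the weights of $Q$ have the laws above and the atoms of $Q$ are i.i.d.\ from $H$. Note that $\pi(k_0)>0$ because $\Lambda_n<\infty$.

The last integral is at most $Z$. Also, $W$ is stochastically at least as large as a $\mathrm{Beta}(a,k_0a)$ variable. So $\E_0M_m\le\E e^{-nW/2}\le B_0n^{-a}$, with $B_0$ depending only on $a$ and $k_0$. Summing over $m$,
\begin{equation}\label{eq:over}
\E_0\,\Pi(P\text{ good},\ m>k_0\mid\boldsymbol Y)\le Bn^{-a},\qquad B=B_0\sum_{m>k_0}\binom m{k_0}\frac{\pi(m)}{\pi(k_0)}<\infty .
\end{equation}

\paragraph{Step 5: the allocations.}
Let $P$ be good with $m=k_0$, and label each component by the cluster it matches. Given $P$ and $\boldsymbol Y$, the allocations are independent, and
\[
\Pr(c_i\ne z_i\mid P,\boldsymbol Y,\boldsymbol z)\le\alpha_i:=\frac4{p_{z_i}}\sum_{h\ne z_i}\frac{\overline f_h(Y_i)}{\underline f_{z_i}(Y_i)} .
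\]
The $\alpha_i$ are i.i.d.\ and do not depend on $P$. By \eqref{eq:ratio}, \eqref{eq:leak} and \eqref{eq:small},
\[
\E_0\alpha_i\le4C_1k_0^2\eta(\Delta)\le\pmin/10 .
\]
With \eqref{eq:good} and \eqref{eq:over}, this proves the bound on the allocation error.

Component $h$ is unoccupied with conditional probability at most $\prod_{i:z_i=h}\alpha_i$. The expectation of this product is at most $(1-p_h+\pmin/10)^n\le e^{-0.9n\pmin}$. Sum over $h$, using $k_0\le n$ and \eqref{eq:size}, and add \eqref{eq:good} and \eqref{eq:over}. This proves the bound on $\Pi(m=K_n=k_0\mid\boldsymbol Y)$. \qed

\subsection{Proof of Corollary~\ref{cor}}

If $\theta^*\in\mathcal R_h$ and $\theta\in\mathcal N(\theta^*)$, then $E_\theta(r)\subset E_{\theta^*}(2r)\subset U_h(\Delta)$, by \eqref{eq:incl} and $\Delta\ge4sr$. So the mixtures in \eqref{eq:Lambda} are admissible. Their atoms range over a compact set on which $D$ and the density of $H$ are bounded below. Each $\mathcal N(\theta^*)$ has volume at least a fixed multiple of $n^{-d-d(d+1)/2}$.

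The weights in \eqref{eq:Lambda} include all vectors $(1-\frac1{2n})\boldsymbol p+\frac1{2n}\boldsymbol w'$, where $\boldsymbol w'$ is a probability vector with entries at least $1/(2k_0)$. These have Dirichlet probability at least a negative power of $n$, uniformly in $\boldsymbol p$. Hence $\Lambda_n=O(\log n)$.

The tail condition on $\pi$ allows $m_n=o(n/\log n)$. So \eqref{eq:size} holds for large $n$, and Theorem~\ref{thm:main} and Markov's inequality give the result. \qed

\section{Proof of Theorem~\ref{thm:lc}}\label{app:lc}

\emph{Part (i).} By Kim and Samworth (2016, Theorem 2(a)), there are $\lambda,C_0>0$, depending only on $d$, such that every log-concave density with mean zero and identity covariance is at most $C_0e^{-2\lambda|x|}$. Take $\gamma(t)=C_0e^{-2\lambda t}$. Let $q_1(t)\propto e^{-\lambda t}$ be a normalized profile, with tail mass $T_1$. For $u\in(0,1/2]$ and $\sigma\ge1$, put
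\[
q(t)=(1-u)q_1(t)+u\sigma^{-d}q_1(t/\sigma).
\]
Then $\log q$ is $\lambda$-Lipschitz. For all such $u$ and $\sigma$,
\[
\chi_1\le2\gamma/q_1,\qquad T\le T_1+u,\qquad\omega_q\le\omega_{q_1}.
\]
Fix $u$ so that $u\,(2\gamma(0)/q_1(0)+1)\le\varepsilon_0/2$. The constants in items 1--3 of Section~\ref{app:const}, including $s$, can then be chosen independently of $\sigma$.

Now take $\sigma=s$. We have $q(st+s^2)\ge us^{-d}q_1(t+s)$, so $\chi(t)$ is at most a constant times $e^{-\lambda t}$. This is all that the proof requires of the limit in \eqref{eq:K}. The tail mass $T$ also decays exponentially, and hence so does $\eta$. Take $r=r_0$. Since $k_0\le1/\pmin$, condition \eqref{eq:sep} holds when $\Delta\ge C'\log(e/\pmin)$ and $C'$ is large enough.

\emph{Part (ii).} Let $f_0$ be the product of a standard exponential density in the first coordinate and standard normal densities in the others. Put $t=\log(1/p)$. Let $g_1$ and $g_2$ be $f_0$ conditioned on $y_1\le t$ and on $y_1>t$. All three densities are log-concave, and $f_0=(1-p)g_1+pg_2$.

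Under $g_1$, the first coordinate has mean and variance at most one. Under $g_2$, it has mean $t+1$ and variance one. So the two open ellipsoids of radius $t/2$ have disjoint projections on the first axis. \qed

\section{Proofs of the negative results}\label{app:neg}

We use the following standard bound (Schwartz, 1965). Suppose that the priors are bounded below by $e^{-o(n)}\Pi_0$, for a fixed finite measure $\Pi_0$ with $\Pi_0\{P:\E_0\log f_P(Y_1)>\ell\}>0$. Then the strong law of large numbers, Fubini's theorem and Fatou's lemma give
\begin{equation}\label{eq:schwartz}
\liminf_{n\to\infty}n^{-1}\log Z\ge\ell\qquad\text{almost surely.}
\end{equation}
Under the integrability assumptions of either theorem, dominated convergence shows that $\E_0\log f_P(Y_1)$ is continuous in $(\boldsymbol w,\boldsymbol\theta)$ for each $m$.

\subsection{Proof of Theorem~\ref{thm:soft}}

\emph{Separation from mixtures with $k$ components.} We first show that $f_0$ is not a weak limit of such mixtures. Otherwise, pass to a subsequence along which the weights converge. Each component with positive limiting weight forms a tight sequence, so its $\mu$ and $\Sigma$ are bounded and converge along a further subsequence. The limiting $\Sigma$ is nonsingular, because $f_0$ is a density. Then $f_0$ is a finite mixture of kernels, a contradiction.

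Hence there are $\varepsilon>0$ and finitely many continuous functions $\psi_l:\R^d\to[0,1]$ such that $\max_l|\int\psi_l(f-f_0)|\ge6\varepsilon$ for every mixture $f$ with at most $k$ components. Let $\mathcal T$ be the event that $|n^{-1}\sum_i\psi_l(Y_i)-\int\psi_lf_0|\le\varepsilon$ for all $l$. Its probability under $f_0$ tends to one.

\emph{An exponential bound.} Let $S$ be the fraction of observations in the $k$ largest clusters. Fix $P$, and generate $(\boldsymbol c,\boldsymbol Y)$ from the model. There are two cases.

If the $k$ largest weights sum to at least $1-2\varepsilon$, then $\max_l|\int\psi_l(f_P-f_0)|\ge4\varepsilon$. Hoeffding's inequality gives $\Pr(\mathcal T\mid P)\le e^{-n\varepsilon^2/2}$.

Otherwise, $\E[S\mid P]\le1-2\varepsilon+\sqrt{k/n}$, because the vector of allocation frequencies has mean squared distance at most $1/n$ from $\boldsymbol w$. The bounded differences inequality gives $\Pr(S\ge1-\varepsilon\mid P)\le e^{-n\varepsilon^2/2}$ for $n\ge4k/\varepsilon^2$.

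Integrating over $P$, for large $n$,
\[
\E_0\big[\one_{\mathcal T}\,\Pi(S\ge1-\varepsilon\mid\boldsymbol Y)\,Z/L_0\big]\le e^{-n\varepsilon^2/2}.
\]
Put $\kappa=\varepsilon^2/4$. By \eqref{eq:schwartz}, it remains to find $\Pi_0$ that charges $\{P:\mathrm{KL}(f_0,f_P)<\kappa\}$ and for which the priors are at least $e^{-o(n)}\Pi_0$.

\emph{Prior support.} Convolving $f_0$ with narrow kernels and discretizing gives finite mixtures $f_l\to f_0$ in $L^1$, and almost everywhere along a subsequence. Fix a kernel $f_\theta$ and $u\in(0,1)$. The function $\log\big(f_0/((1-u)f_l+uf_\theta)\big)$ is at most $\log(\sup f_0/(uf_\theta))$, which is $f_0$-integrable. By Fatou's lemma,
\[
\limsup_l\mathrm{KL}\big(f_0,(1-u)f_l+uf_\theta\big)\le-\log(1-u).
\]
So for some $m_1$ there is a nonempty open set of $m_1$-component mixtures, with distinct locations, on which $\mathrm{KL}(f_0,f_P)<\kappa$.

In case (i), let $\Pi_0$ be \eqref{eq:prior} with $\beta=0$, restricted to $m=m_1$. The priors are at least $e^{-\beta_nm_1^2}\Pi_0$, as required.

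In case (ii), $f_0$ is a Gaussian scale mixture with centres in $\Theta$. So $f_l$ and $f_\theta$ can be taken to have locations in $\Theta$. For $m\ge m_1$, give the remaining components a small total weight. The resulting set has positive prior probability, because the Dirichlet, inverse-Wishart and projection DPP densities are positive almost everywhere. The last of these is a nonzero trigonometric polynomial.

In case (iii), the family of kernels is invariant under dilations, so the same $\varepsilon$ and $\kappa$ serve for every $t$. After a large enough dilation, the locations of an approximating mixture are more than $r$ apart, and a neighbourhood of it has positive prior mass. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

Let $f_*$ be the Gaussian density with the mean and covariance of $f_0$, and put $\ell_*=\E_0\log f_*(Y_1)$. We have
\[
\Pi(K_n=1\mid\boldsymbol Y)\le Z^{-1}\max_\theta\prod_if_\theta(Y_i).
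\]
The Gaussian maximum likelihood formula shows that this maximum is $e^{n(\ell_*+o(1))}$ almost surely.

Let $\theta=(\mu,I_d)$. For large $|\mu|$, we have $f_\theta/f_*\ge e^{c_*|\mu|^2}$ on the unit ball about $\mu$, for some $c_*>0$. By the tail assumption, there are arbitrarily large $\mu$ with $\int f_0f_\theta/f_*>1$. Choose one for which the closed ellipsoids of radius $r$ of $f_\theta$ and $f_*$ are disjoint. By monotone convergence,
\[
\lim_{w\downarrow0}\frac1w\,\E_0\log\Big(1-w+w\frac{f_\theta(Y_1)}{f_*(Y_1)}\Big)=\int\frac{f_0f_\theta}{f_*}-1>0 .
\]
Hence, for some $\ell>\ell_*$, there is a nonempty open set of admissible two-component mixtures on which $\E_0\log f_P(Y_1)>\ell$. The restriction of the prior to this set has positive mass and does not depend on $\beta_n$. By \eqref{eq:schwartz}, $Z\ge e^{n(\ell-o(1))}$ almost surely, and the result follows. \qed

\end{document}
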